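\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\mult}{{\rm mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}

\title{Endomorphisms of the Calkin algebra and\\ stable equivalence of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a separable $C^*$-algebra and let $\Phi$ be a unital endomorphism of the Calkin algebra which multiplies the Fredholm index by $d$. Let $\tau$ be a quasidiagonal or a semi-invertible extension of $A$. We prove in ZFC that $\Phi\circ\tau$ and the sum of $d$ copies of $\tau$ become unitarily equivalent after the same extension of $A$ is added to both. For automorphisms the added extension is explicit, and it follows that they act trivially on the Manuilov--Thomsen group $\Ext^{-1/2}(A)$ for every separable $A$. This is a partial answer to a question of Higson. We also determine when an endomorphism carries one of Wassermann's non-invertible extensions to another.
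\end{abstract}

\section{Introduction}

Let $H$ be a separable infinite dimensional Hilbert space and let $\pi:B(H)\to\Q=B(H)/\K$ be the quotient map. Brown, Douglas and Fillmore \cite{BDF} asked whether $\Q$ has outer automorphisms, and whether an automorphism can change the unitary equivalence class of an extension $C(X)\to\Q$. Outer automorphisms exist under the Continuum Hypothesis \cite{PW}. Under the Open Colouring Axiom they do not \cite{F1}, and every unital endomorphism is unitarily equivalent to a finite amplification \cite{Va}. The second question was answered very recently by Farah \cite{F2}. He showed in ZFC that automorphisms preserve the Fredholm index and fix every \emph{invertible} class in $\Ext_w(A)$, for every separable $A$. He also records a question of Higson: is it provable in ZFC that automorphisms fix \emph{every} class in $\Ext_w(A)$? The question thus concerns non-invertible extensions, such as those of Wassermann \cite{Wa}, Kirchberg \cite{Ki}, and Haagerup and Thorbj{\o}rnsen \cite{HT}.

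Consider a single operator. Suppose that $T=\bigoplus_nT_n$ is a bounded direct sum of matrices and that an automorphism sends $\pi(T)$ to $\pi(T')$. Voiculescu's theorem easily implies that $\pi(T\oplus R)$ and $\pi(T'\oplus R)$ are unitarily equivalent if $R$ is the sum of infinitely many copies of $T$. But $\pi(R)$ need not satisfy the relations which $\pi(T)$ satisfies, so this is not a statement about extensions of $C^*(\pi(T))$. We will see that it is enough to repeat each block $T_n$ \emph{finitely} many times. Then $\pi(R)$ has exactly the same relations as $\pi(T)$.

In general we consider direct summands of extensions which have approximately multiplicative lifts. This class contains all invertible, all semi-invertible and all quasidiagonal extensions. The main result, Theorem \ref{Tmain}, says that on this class every unital endomorphism of $\Q$ acts, up to stable equivalence, as multiplication by an integer. It extends Theorem B of \cite{F2} to non-invertible extensions and to endomorphisms. Consequently, automorphisms act trivially on the group $\Ext^{-1/2}(A)$ of \cite{MT1} for every separable $A$.

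This falls short of a full answer to Higson's question. We do not prove that the added extension can be cancelled, and some extensions lie outside our class (see Remark \ref{RF}).

The proof isolates one integer obstruction, the index of a unitary which commutes with a given homomorphism. Lin \cite{Ln} used such indices to compare weak and strong unitary equivalence. Proposition \ref{Pexc} is modelled on excision in relative $K$-homology \cite{HR}, and infinite sums of approximate lifts are a familiar device in the work of Manuilov and Thomsen \cite{MT1}. The use of the neutral element at the end of the proof of Theorem \ref{Tmain}, and the spectral gap argument in Lemma \ref{Lmult}, are taken from \cite{F2}.

\section{Preliminaries}

All Hilbert spaces are separable and all homomorphisms are $*$-homomorphisms. For an operator $T:L\to L'$ we write $\pi(T)$ for its class modulo compact operators. Such classes are multiplied in the obvious way, and $\Q(L)=\pi(B(L))$. An operator on a closed subspace is extended by zero on the complement.

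\begin{Def}\label{D1}
An \emph{extension} of a separable $C^*$-algebra $A$ is a homomorphism $\tau:A\to\Q(L)$, not necessarily unital or injective. We write $\tau_1\sim\tau_2$ if $w\tau_1(\cdot)w^*=\tau_2$ for some unitary class $w$. The equivalence is \emph{strong} if $w$ can be chosen of index zero. Let $0$ be the zero extension on an infinite dimensional space. It commutes with unitaries of every index. Hence $\tau_1\sim\tau_2$ implies that $\tau_1\oplus0$ and $\tau_2\oplus0$ are strongly equivalent (cf.\ Lemma 3.2 of \cite{Ln}).

For unital $A$, the $\sim$-classes of unital injective extensions form an abelian semigroup $\Ext_w(A)$. By Voiculescu's theorem \cite{Vo}, any such extension which lifts to a unital representation represents the neutral element. A unital endomorphism $\Phi$ of $\Q$ induces an additive map $\Phi_*[\tau]=[\Phi\circ\tau]$.
\end{Def}

\begin{Def}
The \emph{degree} of a unital endomorphism $\Phi$ of $\Q$ is the integer $d$ such that $\ind\,\Phi(u)=d\,\ind\,u$ for all unitaries $u\in\Q$.
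\end{Def}

\begin{thm}[Farah; Theorem A and Corollary E of \cite{F2}]\label{TF}
Every unital endomorphism of $\Q$ has degree $d\ge0$. Every automorphism has degree $1$.
\end{thm}

\begin{Def}\label{Dap}
An extension $\tau:A\to\Q(L)$ is \emph{approximately split} if there are maps $\phi_n:A\to B(L)$, $n\ge1$, such that $\pi\circ\phi_n=\tau$ and $\sup_n\|\phi_n(a)\|<\infty$, and such that
$$
\phi_n(a+\lambda b)-\phi_n(a)-\lambda\phi_n(b),\qquad \phi_n(ab)-\phi_n(a)\phi_n(b),\qquad \phi_n(a^*)-\phi_n(a)^*
$$
tend to $0$ in norm, for all $a,b\in A$ and $\lambda\in\mathbb C$. These three operators are compact. So $(\phi_n)$ defines a homomorphism $\bar\phi:A\to\ell^\infty(B(L))/c_0(\K(L))$. It follows that, for every sequence $m=(m_n)$ of positive integers,
$$
\rho_m(a)=\pi\Big(\bigoplus_n\phi_n(a)^{\oplus m_n}\Big)
$$
is an extension of $A$.

We say that $\tau$ is \emph{approximately semi-invertible} if $\tau\oplus\tau'$ is approximately split for some extension $\tau'$, possibly on the zero space.
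\end{Def}

\begin{Ex}\label{E1}
(1) Following \cite{MT1}, $\tau$ is \emph{asymptotically split} if there is an asymptotic morphism $(\phi_t)_{t\ge1}:A\to B(L)$ with $\pi\circ\phi_t=\tau$ for all $t$. It is \emph{semi-invertible} if $\tau\oplus\tau'$ is asymptotically split for some $\tau'$. Two semi-invertible extensions define the same element of the group $\Ext^{-1/2}(A)$ if they become strongly equivalent after asymptotically split extensions are added to them. Invertible extensions are semi-invertible, and semi-invertible extensions are approximately semi-invertible.

(2) An extension $\tau$ is \emph{quasidiagonal} if $L=\bigoplus_kL_k$ with $\dim L_k<\infty$, and $\tau(a)=\pi(\bigoplus_k\psi_k(a))$ for some maps $\psi_k:A\to B(L_k)$. Such an extension is approximately split by $\phi_n=\bigoplus_{k\ge n}\psi_k$. In this case
\begin{equation}\label{eqd}
\rho_m\sim0\oplus\pi\circ\bigoplus_k\psi_k^{\oplus r_k},\qquad r_k=m_1+\cdots+m_k.
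\end{equation}
Quasidiagonal extensions need not be semi-invertible \cite{MT3}.
\end{Ex}

We use two more standard facts. First, by the Weyl--von Neumann theorem, a unitary of index zero in $\Q(L)$ lifts to a unitary which is diagonal in some orthonormal basis. Second, every homomorphism $\K(H)\to\Q(L)$ lifts to a representation, by $\Ext(\K)=0$ and Voiculescu's theorem (see \cite{Bl}). So a nonzero one has the form $k\mapsto\pi(k\otimes1)$, after a suitable subspace of $L$ is identified with $H\otimes\ell^2$.

\section{Stable unitary equivalence}

\begin{Def}\label{Dneg}
Let $(\delta_r)_{r\ge0}$ be an orthonormal basis of $\ell^2$. Given a sequence $m$ of positive integers, divide the basis into consecutive intervals of lengths $m_1,m_2,\dots$, and let $P_1,P_2,\dots$ be the corresponding projections. For a Hilbert space $H_1$ and $k=(k_n)\in\ell^\infty(\K(H_1))$, put
$$
c_m(k)=\pi\Big(\sum_nk_n\otimes P_n\Big).
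$$
Suppose that $Y$ is an operator between two Hilbert spaces which both contain $H_1\otimes\ell^2$. We call $\pi(Y)$ \emph{negligible} if $Y(h\otimes1)$ and $(h\otimes1)Y$ are compact for all $h\in\K(H_1)$.
\end{Def}

\begin{Lem}\label{Lfar}
Let $\mathcal Y$ be a separable set of negligible classes and let $\mathcal S$ be a separable subset of $\ell^\infty(\K(H_1))$. Then there is a sequence $m$ such that
$$
y\,c_m(k)=0\quad\mbox{and}\quad c_m(k)\,y=0\qquad\mbox{for all }y\in\mathcal Y,\ k\in\mathcal S.
$$
\end{Lem}

\begin{proof}
Let $\{\pi(Y_i)\}$ be dense in $\mathcal Y$ and let $\{k^{(j)}\}$ be dense in $\mathcal S$. Let $Q_l$ be the projection onto the closed span of $\{\delta_r:r\ge l\}$. Since $1\otimes Q_l\to0$ strongly, for each $n$ there is $l_n\ge1$ such that
$$
\|Y_i(k_n^{(j)}\otimes Q_{l_n})\|+\|(k_n^{(j)}\otimes Q_{l_n})Y_i\|\le2^{-n}\qquad(i,j\le n).
$$
Put $m_n=l_{n+1}$. Then $P_n\le Q_{l_n}$ for $n\ge2$. Hence $\sum_nY_i(k_n^{(j)}\otimes P_n)$ and $\sum_n(k_n^{(j)}\otimes P_n)Y_i$ are norm convergent series of compact operators. The lemma follows because $c_m$ is linear and contractive.
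\end{proof}

\begin{Def}\label{Dind}
Let $E\subset B(H)$ be a $C^*$-algebra containing $\K(H)$. Let $\Pi:E\to\Q(L)$ be a homomorphism which is nonzero on $\K(H)$, and let $\sigma_i:\Q(H)\to\Q(M_i)$, $i=1,2$, be homomorphisms. Suppose that $w$ is a unitary class from $M_1\oplus L$ to $M_2\oplus L$ such that
\begin{equation}\label{eint}
w\big(\sigma_1(\pi(x))\oplus\Pi(x)\big)w^*=\sigma_2(\pi(x))\oplus\Pi(x)\qquad(x\in E).
\end{equation}
Fix a rank one projection $e\in\K(H)$. As $\pi(e)=0$, we have $w\Pi(e)=\Pi(e)w$. This element is a unitary in the corner $\Pi(e)\Q(L)\Pi(e)$, which is itself a Calkin algebra. Denote its index by $\partial(w)$.
\end{Def}

When $\partial(w)=0$, the homomorphism $\Pi$ in (\ref{eint}) can be traded for an extension of $A$.

\begin{Prop}\label{Pexc}
Let $A$ be separable and let $\tau:A\to\Q(H)$ and $\tau':A\to\Q(H')$ be extensions such that $\tau\oplus\tau'$ is approximately split by $(\phi_n)$. Put $E=\pi^{-1}(\tau(A)+\mathbb C1)$. Suppose that $\Pi,\sigma_1,\sigma_2$ and $w$ are as in \ref{Dind} and that $\partial(w)=0$. Then there is an extension $\rho$ of $A$ such that
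$$
(\sigma_1\circ\tau)\oplus\rho\sim(\sigma_2\circ\tau)\oplus\rho.
$$
If $L=H\otimes\ell^2$ and $\Pi(x)=\pi(x\otimes1)$, then one can take $\rho=\rho_m$ for some $m$.
\end{Prop}

\begin{proof}
We may assume that $H\otimes\ell^2\subset L$ and $\Pi(k)=\pi(k\otimes1)$ for $k\in\K(H)$. Since $\partial(w)=0$, we have $w\Pi(e)=\pi(e\otimes U)$, where $U$ is a unitary on $\ell^2$ which is diagonal in some orthonormal basis. We use this basis in \ref{Dneg}. Let $(e_{ij})$ be matrix units for $\K(H)$ with $e_{11}=e$. By (\ref{eint}), $w\Pi(e_{ij})=\Pi(e_{i1})w\Pi(e)\Pi(e_{1j})=\pi(e_{ij}\otimes U)$. Therefore
\begin{equation}\label{eU}
w\Pi(k)=\Pi(k)w=\pi(k\otimes U)\qquad(k\in\K(H)).
\end{equation}

We first bring in $\tau'$. Put $H_1=H\oplus H'$ and $L_1=L\oplus(H'\otimes\ell^2)$, so that $H_1\otimes\ell^2\subset L_1$. Put $E'=\pi^{-1}(\tau'(A))$ and $E_1=(E\oplus E')+\K(H_1)$. Then $E_1$ is a separable $C^*$-algebra which contains every $\phi_n(a)$. For $x\in E$, $x'\in E'$ and $k\in\K(H_1)$, define
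$$
\Pi_1\big((x\oplus x')+k\big)=\big(\Pi(x)\oplus\pi(x'\otimes1)\big)+\pi(k\otimes1)\in\Q(L_1).
$$
The two terms give the same map on $(E\oplus E')\cap\K(H_1)=\K(H)\oplus\K(H')$, so $\Pi_1$ is well defined. This intersection contains an approximate unit for $\K(H_1)$. It follows that
$$
\Pi_1(z)\pi(k\otimes1)=\pi(zk\otimes1)\qquad(z\in E_1,\ k\in\K(H_1)).
$$
Hence $\Pi_1$ is a homomorphism, and the classes
$$
\Lambda(z)=\Pi_1(z)-\pi(z\otimes1),\qquad z\in E_1,
$$
are negligible.

Put $w_1=w\oplus\pi(1_{H'}\otimes U)$. By (\ref{eU}) and the same approximate unit, the class $y_0=w_1-\pi(1_{H_1}\otimes U)$ is negligible. In particular $w_1\pi(k\otimes1)=\pi(k\otimes1)w_1$ for all $k\in\K(H_1)$. Together with (\ref{eint}) this gives
\begin{equation}\label{eint2}
w_1\big(\sigma_1(\tau(a))\oplus\Pi_1(\phi_1(a))\big)w_1^*=\sigma_2(\tau(a))\oplus\Pi_1(\phi_1(a))\qquad(a\in A).
\end{equation}

Next we correct $\Pi_1\circ\phi_1$ to a homomorphism. Let $C\subset\ell^\infty(B(H_1))$ be the preimage of $\bar\phi(A)$. It is a separable $C^*$-algebra. If $z=(z_n)\in C$, then every $z_n$ lies in $E_1$ and the sequence $z^\circ=(z_n-z_1)_n$ lies in $\ell^\infty(\K(H_1))$. Choose $m$ by Lemma \ref{Lfar} for $\mathcal Y=\{y_0\}\cup\Lambda(E_1)$ and $\mathcal S=\{z^\circ:z\in C\}$. Define
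$$
\Theta:C\to\Q(L_1),\qquad\Theta(z)=\Pi_1(z_1)+c_m(z^\circ).
$$
This map is linear and preserves adjoints. Let $z,v\in C$. Since $\Lambda(z_1)c_m(v^\circ)=0$ and $c_m(z^\circ)\Lambda(v_1)=0$, we have
\begin{align*}
\Theta(z)\Theta(v)&=\Pi_1(z_1v_1)+\pi(z_1\otimes1)c_m(v^\circ)+c_m(z^\circ)\pi(v_1\otimes1)+c_m(z^\circ)c_m(v^\circ)\\
&=\Pi_1(z_1v_1)+c_m((zv)^\circ)=\Theta(zv).
\end{align*}
If $z\in c_0(\K(H_1))$, then $\Pi_1(z_1)=\pi(z_1\otimes1)$. So $\Theta(z)=\pi(\sum_nz_n\otimes P_n)=0$, because each $P_n$ has finite rank. Thus $\Theta$ induces a homomorphism on $\bar\phi(A)$, and
$$
\rho(a)=\Theta\big((\phi_n(a))_n\big)
$$
is an extension of $A$.

Finally, $U$ commutes with every $P_n$, and $y_0c_m(z^\circ)=c_m(z^\circ)y_0=0$. Hence $w_1c_m(z^\circ)w_1^*=c_m(z^\circ)$ for all $z\in C$. Adding this to (\ref{eint2}) gives
$$
w_1\big(\sigma_1(\tau(a))\oplus\rho(a)\big)w_1^*=\sigma_2(\tau(a))\oplus\rho(a)\qquad(a\in A).
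$$
In the special case we have $\Lambda=0$. Then $\rho(a)=\pi(\sum_n\phi_n(a)\otimes P_n)$, which is $\rho_m(a)$.
\end{proof}

In the next theorem $\tau^{\oplus d}$ is omitted when $d=0$.

\begin{thm}\label{Tmain}
Let $A$ be a separable $C^*$-algebra and let $\tau:A\to\Q$ be an approximately semi-invertible extension.

{\rm(1)} For every unital endomorphism $\Phi$ of $\Q$ of degree $d$, there is an extension $\rho$ of $A$ such that
$$
(\Phi\circ\tau)\oplus\rho\sim\tau^{\oplus d}\oplus\rho.
$$

{\rm(2)} Let $\tau\oplus\tau'$ be approximately split by $(\phi_n)$. For every automorphism $\Phi$ of $\Q$, there is a sequence $m$ such that
$$
(\Phi\circ\tau)\oplus\rho_m\sim\tau\oplus\rho_m.
$$
\end{thm}

\begin{proof}
Put $E=\pi^{-1}(\tau(A)+\mathbb C1)$. Fix a unitary $Z:H\otimes\ell^2\to H$. Let $S$ be the unilateral shift on $\ell^2$ and let $J\xi=\xi\otimes\delta_0$ for $\xi\in H$. Put
$$
\iota(x)=\pi(Z(x\otimes1)Z^*),\qquad j=\pi(ZJ),\qquad s=\pi(Z(1\otimes S)Z^*).
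$$
Then $j$ and $s$ are isometries in $\Q$ with $jj^*+ss^*=1$, and
\begin{equation}\label{eshift}
\iota(x)=j\pi(x)j^*+s\iota(x)s^*\qquad(x\in E).
\end{equation}
Moreover, $s\iota(e)+1-\iota(e)$ is a unitary of index $-1$.

Apply $\Phi$ to (\ref{eshift}). The row $r=(\Phi(j),\Phi(s))$ is a unitary class from $H\oplus H$ to $H$, and
$$
r\big(\Phi(\pi(x))\oplus\Phi(\iota(x))\big)r^*=\Phi(\iota(x)).
$$
On the corner given by $\Phi(\iota(e))$ it acts as $\Phi(s\iota(e))$, which has index $-d$. Note that $\Phi\circ\iota$ is injective, since $\Q$ is simple.

If $d=0$, apply \ref{Pexc} with $w=r$, $\Pi=\Phi\circ\iota$, $\sigma_1=\Phi$ and $M_2=\{0\}$. Otherwise $d\ge1$ by \ref{TF}. Let $\Psi(y)=y^{\oplus d}$ and let $r'=(\Psi(j),\Psi(s))$. The unitary class $(1\oplus r'^*)(r\oplus1)$ implements the equivalences
$$
\Phi\pi\oplus\Phi\iota\oplus\Psi\iota\ \sim\ \Phi\iota\oplus\Psi\iota\ \sim\ \Phi\iota\oplus\Psi\pi\oplus\Psi\iota
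$$
of homomorphisms on $E$. Exchange the first two summands on the right. We obtain $w$ as in (\ref{eint}), with $\sigma_1=\Phi$, $\sigma_2=\Psi$ and $\Pi=\Phi\iota\oplus\Psi\iota$. It satisfies
$$
w\Pi(e)=\Phi(s\iota(e))\oplus\Psi(s\iota(e))^*.
$$
So $\partial(w)=-d+d=0$, and (1) follows from \ref{Pexc}.

If $\Phi$ is an automorphism, then $d=1$ by \ref{TF}. Also $\Phi_*$ is an automorphism of the semigroup $\Ext_w(E)$, so it fixes the neutral element $[\iota]$. Hence $\Pi=\Phi\iota\oplus\iota\sim\iota$. We may therefore replace $\Pi$ by $x\mapsto\pi(x\otimes1)$ and conjugate $w$ accordingly. This does not change $\partial(w)$. Now (2) follows from the last statement of \ref{Pexc}.
\end{proof}

If $\tau$ is invertible, one can take all $\phi_n$ equal to one representation. Then $\rho_m$ is split, and (2) reduces to Theorem B of \cite{F2}.

\begin{Cor}\label{CG}
Let $A$ be unital and separable, and let $\Phi$ be a unital endomorphism of $\Q$ of degree $d$. If $x\in\Ext_w(A)$ is represented by an approximately semi-invertible extension, then
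$$
\Phi_*x+z=dx+z\qquad\mbox{for some }z\in\Ext_w(A).
$$
In particular, if $\Ext_w(A)$ is a group, then $\Phi_*$ is multiplication by $d$.
\end{Cor}

\begin{proof}
The unitary class in \ref{Tmain}(1) carries $1\oplus\rho(1)$ to $1\oplus\rho(1)$. Compress it to these projections, and add to both sides a representative of the neutral element. This makes the added extension unital and injective. The last statement follows from \ref{E1}(1).
\end{proof}

\section{Semi-invertible and quasidiagonal extensions}

\begin{thm}\label{TMT}
Let $A$ be a separable $C^*$-algebra, let $\Phi$ be an automorphism of $\Q$, and let $\tau:A\to\Q$ be semi-invertible. Then $\Phi\circ\tau$ is semi-invertible and $[\Phi\circ\tau]=[\tau]$ in $\Ext^{-1/2}(A)$.
\end{thm}

\begin{proof}
Let $(\phi_t)_{t\ge1}$ be an asymptotic morphism which lifts $\tau\oplus\tau'$. Apply \ref{Tmain}(2) to its values at the integers, and put
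$$
\chi_t(a)=\bigoplus_n\phi_{\max(n,t)}(a)^{\oplus m_n}.
$$
On a bounded interval of values of $t$, only finitely many summands vary, and they vary by compact operators. So $t\mapsto\chi_t(a)$ is norm continuous and $\pi\circ\chi_t=\rho_m$. Moreover,
$$
\|\chi_t(ab)-\chi_t(a)\chi_t(b)\|\le\sup_{u\ge t}\|\phi_u(ab)-\phi_u(a)\phi_u(b)\|\to0,
$$
and likewise for linear combinations and adjoints. Thus $\lambda=\rho_m\oplus0$ is asymptotically split. By \ref{D1}, $(\Phi\circ\tau)\oplus\lambda$ is strongly equivalent to $\tau\oplus\lambda$. Adding $\tau'$ shows that $\Phi\circ\tau$ is semi-invertible, and the two classes agree by definition.
\end{proof}

\begin{Cor}\label{Cop}
Let $T=\bigoplus_nT_n$ be a bounded direct sum of matrices. Suppose that an automorphism of $\Q$ sends $\pi(T)$ to $\pi(T')$. Then there are positive integers $r_n$ such that $\pi(T\oplus R)$ and $\pi(T'\oplus R)$ are unitarily equivalent in the Calkin algebra, where $R=\bigoplus_nT_n^{\oplus r_n}$.
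\end{Cor}

\begin{proof}
The inclusion of $C^*(\pi(T),1)$ in $\Q$ is quasidiagonal. Apply \ref{Tmain}(2) and (\ref{eqd}), and compress to the images of the unit.
\end{proof}

We now turn to a family of non-invertible extensions in which the added summand does no harm.

\begin{Def}\label{DW}
Let $\Gamma$ be a countable group with property (T). Fix a finite set $F\subset\Gamma$ and $\kappa>0$ such that, in every unitary representation,
$$
\sum_{g\in F}\|g\xi-\xi\|^2\ge\kappa\|\xi\|^2
$$
for all $\xi$ orthogonal to the invariant vectors. Suppose that $\gamma_n$ are pairwise inequivalent irreducible representations on spaces $V_n$ of finite dimensions $d_n\to\infty$. They exist, for example, when $\Gamma=SL_3(\mathbb Z)$. For a sequence $\mu$ of non-negative integers with infinite support, put
$$
\tau_\mu=\pi\circ\bigoplus_n\gamma_n^{\oplus\mu_n}:C^*(\Gamma)\to\Q.
$$
Extensions of this kind were introduced in \cite{Wa}. We write $\mu=^*\nu$ if $\mu_n=\nu_n$ for all large $n$.

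Let $\sigma:C^*(\Gamma)\to\Q(L)$ be any unital extension. Since $\Gamma$ has no nonzero homomorphism to $\mathbb Z$, each $\sigma(g)$ lifts to a unitary $T_g$. Put
$$
\Delta_n=\sum_{g\in F}|T_g\otimes\bar\gamma_n(g)-1|^2\in B(L\otimes\bar V_n).
$$
Let $\mult(\sigma)_n\in\{0,1,\dots,\infty\}$ be the rank of the spectral projection $p_n$ of $\Delta_n$ for $[0,\kappa/4]$.
\end{Def}

The following lemma restates an argument from Section 5 of \cite{F2}. See \cite{MT3} for an earlier invariant of this type.

\begin{Lem}\label{Lmult}
Up to $=^*$, the sequence $\mult(\sigma)$ depends only on the $\sim$-class of $\sigma$. It is additive, and $\mult(\tau_\mu)=^*\mu$. If $\ker\sigma\supset\ker\tau_\mu$ for some $\mu$, then all its terms are finite.
\end{Lem}

\begin{proof}
Let $B$ be the $C^*$-subalgebra of $\prod_nB(L\otimes\bar V_n)/\bigoplus_nB(L\otimes\bar V_n)$ generated by $B(L)\otimes1$ and $1\otimes\prod_nB(\bar V_n)$. Let $I$ be the ideal of $B$ generated by $\K(L)\otimes1$, and let $\Delta\in B$ be the class of $(\Delta_n)$. The elements $(T_g\otimes\bar\gamma_n(g))_n$ define a unitary representation of $\Gamma$ in $B/I$. So the image of $\Delta$ in $B/I$ has spectrum in $\{0\}\cup[\kappa,\infty)$.

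Identify $L\otimes\bar V_n$ with the Hilbert--Schmidt operators $X:V_n\to L$. We have $|T_gX\gamma_n(g)^*|=\gamma_n(g)|X|\gamma_n(g)^*$. The inequality $\||X|-|Y|\|_2\le\sqrt2\|X-Y\|_2$ of \cite{AY}, together with property (T) and Schur's lemma, gives
$$
2\langle\Delta_nX,X\rangle\ge\kappa\Big(\|X\|_2^2-\frac{({\rm Tr}\,|X|)^2}{d_n}\Big)\ge\kappa\Big(1-\frac{{\rm rank}\,X}{d_n}\Big)\|X\|_2^2.
$$
Hence $(q\otimes1)\Delta(q\otimes1)\ge(\kappa/2)(q\otimes1)$ for every finite rank projection $q$. These projections form an approximate unit of $I$. So the image of $\Delta$ in the multiplier algebra $M(I)$ is at least $\kappa/2$.

The map $B\to M(I)\oplus B/I$ is injective. Therefore $\Delta$ has spectrum in $\{0\}\cup[\kappa/2,\infty)$, and $(p_n)$ represents a projection $p\in B$ whose image in $M(I)$ is zero. Suppose that $\sigma'=\pi(W)\sigma(\cdot)\pi(W)^*$ with $\pi(W)$ unitary, and define $p'$ using any unitary lifts of the $\sigma'(g)$. Put $v=(W\otimes1)p$. Then $v^*v=p$ and $vv^*=p'$, because both identities hold in $M(I)$ and in $B/I$. So $p_n$ and $p_n'$ have the same rank for all large $n$.

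Additivity is clear, and $\mult(\tau_\mu)=^*\mu$ by Schur's lemma. Finally, $\pi(\Delta_n)$ is the image under $\sigma\otimes{\rm id}$ of an element of $C^*(\Gamma)\otimes B(\bar V_n)$ which does not depend on $\sigma$. It is at least $\kappa$ when $\sigma=\tau_\mu$, hence also when $\ker\sigma\supset\ker\tau_\mu$. In that case $p_n$ has finite rank.
\end{proof}

\begin{thm}\label{TW}
Let $\Phi$ be a unital endomorphism of $\Q$ of degree $d$. Then $\mult(\Phi\circ\tau_\mu)=^*d\mu$ for every $\mu$. Consequently:

{\rm(1)} some unital endomorphism carries $\tau_\mu$ to $\tau_\nu$ if and only if $\nu=^*d\mu$ for an integer $d\ge1$;

{\rm(2)} some automorphism carries $\tau_\mu$ to $\tau_\nu$ if and only if $\tau_\mu\sim\tau_\nu$.
\end{thm}

\begin{proof}
Put $A=\tau_\mu(C^*(\Gamma))$. The inclusion $A\subset\Q$ is quasidiagonal. By \ref{CG} there is a unital extension $\zeta$ of $C^*(\Gamma)$ such that $\ker\zeta=\ker\tau_\mu$ and $(\Phi\circ\tau_\mu)\oplus\zeta\sim\tau_\mu^{\oplus d}\oplus\zeta$. By \ref{Lmult},
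$$
\mult(\Phi\circ\tau_\mu)+\mult(\zeta)=^*d\mu+\mult(\zeta),
$$
and the terms of $\mult(\zeta)$ are finite. This proves the formula.

If $\Phi\circ\tau_\mu=\tau_\nu$, then $\nu=^*d\mu$. Here $d\ge1$ because $\nu$ has infinite support, and $d=1$ if $\Phi$ is an automorphism. Conversely, if $\nu=^*d\mu$, then $\tau_\nu\sim\tau_\mu^{\oplus d}$. So the $d$-fold amplification, followed by an inner automorphism, carries $\tau_\mu$ to $\tau_\nu$.
\end{proof}

\begin{Remark}\label{RF}
All $\tau_\mu$ with $\mu_n\ge1$ for every $n$ have the same kernel, so they are unital injective extensions of one quotient $A$ of $C^*(\Gamma)$. By \ref{Lmult}, the subgroup which they generate in the Grothendieck group of $\Ext_w(A)$ maps onto $\prod\mathbb Z/\bigoplus\mathbb Z$, while invertible classes map to zero. So Corollary \ref{CG} controls a large group which the invertible classes do not detect. For some algebras it applies to all classes. Indeed, every extension of a suspension, or of the reduced $C^*$-algebra of a free product of amenable groups, is semi-invertible (see \cite{MT2} and the references there).

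Two things separate these results from Higson's question. First, we do not know whether $\rho_m$ can be removed from \ref{Tmain}(2). Even for $\tau=\tau_\mu$, we have not shown that $\Phi\circ\tau_\mu$ is equivalent to some $\tau_\nu$.

Second, not every extension is approximately semi-invertible. Theorem D of \cite{F2} gives a separable unital $D\subset\Q$, containing the image $u$ of the unilateral shift, such that $\ind(1+\sigma(u-1))\le0$ for every extension $\sigma$ of $D$. This index is $-1$ for the inclusion of $D$. It is $0$ for an approximately split extension, since $1+\phi_n(u-1)$ is invertible for large $n$. Hence the inclusion of $D$ is not covered by Theorem \ref{Tmain}.
\end{Remark}

\end{document}
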